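\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{defn}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ccL}{\widehat{\mathcal{L}}}
\newcommand{\dimH}{\dim_{\rm H}}

\begin{document}

\title[The Lyapunov spectrum by counting words]{The Lyapunov spectrum of parabolic systems by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the formulas of Gelfert and Rams for the Hausdorff dimension of sets with prescribed lower and upper Lyapunov exponents, for Markov interval maps with tempered distortion. A single Cantor set construction covers regular and irregular points, the endpoints of the spectrum, and the exponent zero. It needs no invariant measures and no convex duality, and it removes the hypothesis that the system is exhausted by hyperbolic sub-systems.
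\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the Lyapunov spectrum of a parabolic interval map, found by Gelfert and Rams~\cite{GR}, directly from the definition of the pressure.

Let $f\colon I\to I$ be an interval map with finitely many monotone $C^1$ branches, and let $\Lambda\subset I$ be a compact invariant set on which $\varphi=\log|f'|$ is continuous. We suppose that $f|\Lambda$ is coded by a topologically mixing subshift of finite type and has tempered distortion (see Section~\ref{sec:cyl}). These are the hypotheses of~\cite{GR} with two omissions: we do not require uniformly expanding sub-systems converging to $\Lambda$, and we allow $\varphi$ to be cohomologous to a constant.

For $x\in\Lambda$ let $\underline\chi(x)$ and $\overline\chi(x)$ be the lower and upper limits of $\frac1n\log|(f^n)'(x)|$. The sets to be measured are, for $0\le\alpha\le\beta<\infty$,
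\begin{align*}
\cL(\alpha,\beta)&=\{x\in\Lambda\colon \underline\chi(x)=\alpha,\ \overline\chi(x)=\beta\},\\
\ccL(\alpha,\beta)&=\{x\in\Lambda\colon 0<\underline\chi(x)\le\beta,\ \overline\chi(x)\ge\alpha\}.
\end{align*}
We abbreviate $\cL(\alpha,\alpha)$ to $\cL(\alpha)$.

For maps of Manneville--Pomeau type and $\alpha$ inside the spectrum, the dimension of $\cL(\alpha)$ goes back to Nakaishi~\cite{Nak}. The proof of the general result in~\cite{GR} uses conformal measures to show that the pressures of the hyperbolic sub-systems converge. It then selects equilibrium states on these sub-systems and glues them into a non-invariant measure. This scheme was extended to rational maps in~\cite{GPR}. Johansson, Jordan, \"Oberg and Pollicott~\cite{JJOP} treat convergent Birkhoff averages without equilibrium states, using Bernoulli approximations of invariant measures and the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov; see also~\cite{JT,MSY}. For $\cL(\alpha)$ with $\alpha>0$ one can also combine Climenhaga's version of Bowen's equation~\cite{Cli} with the entropy spectrum of Takens and Verbitskiy~\cite{TV}. In the uniformly expanding case, Cantor sets built from counted families of words appear in~\cite{FFW,FLW}. Along each of these routes, to get from the pressure to a large supply of orbits with a given exponent one appeals to equilibrium states or to convex duality.

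Write $P(d)$ for the topological pressure of $-d\varphi$ on $\Lambda$, and put
\begin{equation}\label{eq:F}
F(q)=\frac1q\inf_{d\in\bR}\big(P(d)+dq\big)\quad(q>0),
\qquad F(0)=\lim_{q\to0+}F(q).
\end{equation}
The value $-\infty$ is allowed. The limit exists, and in the parabolic case it equals $d_0=\inf\{d\colon P(d)=0\}$ (Lemma~\ref{lem:F}). We use the convention $\dimH\varnothing=-\infty$, so that the following statement contains \cite[Theorem~1]{GR} and also tells which of the sets are empty.

\begin{theorem}\label{thm:1}
If $0\le\alpha\le\beta$ and $\beta>0$, then
\[
\dimH\ccL(\alpha,\beta)=\max_{\alpha\le q\le\beta}F(q),
\qquad
\dimH\cL(\alpha,\beta)=\min_{\alpha\le q\le\beta}F(q).
\]
\end{theorem}

The simplification is in the lower bound. By the pigeonhole principle, each parameter $d$ singles out a large family of words of length $k$ with almost equal Birkhoff sums. We have no control over that sum, and we do not look for a parameter that gives the right one. We concatenate such families for $k=1,2,3,\dots$, taking $d$ at each step proportional to the error accumulated so far. One telescoping inequality then shows both that the error stays small and that there are enough words (Proposition~\ref{prop:steer}).

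Steering by the accumulated error and telescoping its square is an idea from Blackwell's approachability theorem~\cite{Bla}. It is also familiar from online gradient descent~\cite{Zin} and the drift-plus-penalty method~\cite{Nee}. We know of no earlier use of it in multifractal analysis, and this use is the only ingredient for which we claim novelty. Apart from elementary analysis and the basic properties of Hausdorff dimension, the one result we quote is the mass distribution principle.

The same construction, with $\alpha=\beta=0$, yields \cite[Theorem~2]{GR}.

\begin{theorem}\label{thm:2}
Suppose that $\cL(0)\ne\varnothing$. Then $\dimH\cL(0)=\dimH\Lambda\ge F(0)$, while the topological entropy of $\cL(0)$, in the sense of Bowen, is zero.
\end{theorem}

Section~\ref{sec:pre} fixes the notation. The families of words are chosen in Section~\ref{sec:words}. Sections~\ref{sec:upp} and~\ref{sec:low} contain the two dimension estimates, and the latter ends with the proofs of the theorems, except for the entropy statement, which is left to Section~\ref{sec:ent}.

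\section{Preliminaries}\label{sec:pre}

\subsection{Cylinders}\label{sec:cyl}

The coding is that of \cite[Section~2.1]{GR}. Let $\Sigma\subset\{1,\dots,p\}^{\bN}$ be a topologically mixing Markov shift, $\sigma$ the shift map, and $\Sigma_n$ the set of admissible words of length $n$. For a word $w$, let $[w]\subset\Sigma$ be the set of sequences beginning with $w$. There are nondegenerate compact intervals $I_1,\dots,I_p$ with disjoint interiors, each carrying a branch of $f$ with inverse $g_i$, and $g_i$ is defined on $I_j$ whenever $ij$ is admissible. For $w=i_1\dots i_n\in\Sigma_n$ put
\[
\Delta_w=g_{i_1}\circ\dots\circ g_{i_{n-1}}(I_{i_n}).
\]
The conjugacy $\pi\colon\Sigma\to\Lambda$ maps $[w]$ into $\Delta_w$. For fixed $n$ the intervals $\Delta_w$ have disjoint interiors, so after an affine change of coordinate we have
\begin{equation}\label{eq:total}
\sum_{w\in\Sigma_n}|\Delta_w|\le1\qquad\text{for all }n.
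\end{equation}
We regard $\varphi$ as a continuous function on $\Sigma$ and write $S_n\varphi=\sum_{j<n}\varphi\circ\sigma^j$. Thus $S_n\varphi(\omega)=\log|(f^n)'(\pi\omega)|$.

\begin{defn}
\emph{Tempered distortion} means that, for some sequence $\rho_n\to0$, the oscillation of $\log|(f^n)'|$ on each $\Delta_w$, $w\in\Sigma_n$, is at most $n\rho_n$.
\end{defn}

We use this only through the following consequence: there are numbers $\gamma_n=o(n)$ such that
\begin{equation}\label{eq:length}
\big|\log|\Delta_w|+S_n\varphi(\omega)\big|\le\gamma_n
\qquad(w\in\Sigma_n,\ \omega\in[w]).
\end{equation}
Indeed, $f^{n-1}$ maps $\Delta_w$ onto $I_{i_n}$, so the mean value theorem gives~\eqref{eq:length} with $\gamma_n=(n-1)\rho_{n-1}+O(1)$. In particular $S_n\varphi$ oscillates by at most $2\gamma_n$ on $[w]$, and $\underline\chi\ge0$ on $\Lambda$ by~\eqref{eq:total}.

\begin{remark}
The injectivity of $\pi$ is never used. The proofs therefore apply to the Manneville--Pomeau maps, where countably many points have two codes. There one differentiates along the branches named by the code and takes the level sets to be the $\pi$-images of the level sets in $\Sigma$.
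\end{remark}

\subsection{Topological pressure}

By definition $P(d)=\lim_n\frac1n\log Z_n(d)$, where
\[
Z_n(d)=\sum_{w\in\Sigma_n}\max_{[w]}e^{-dS_n\varphi}.
\]
Since $Z_{m+n}\le Z_mZ_n$, the limit is an infimum. Hence
\begin{equation}\label{eq:fekete}
Z_n(d)\ge e^{nP(d)}\qquad\text{for all $n\ge1$ and all $d\in\bR$.}
\end{equation}
By~\eqref{eq:length} we also have
\begin{equation}\label{eq:P}
P(d)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\Sigma_n}|\Delta_w|^d .
\end{equation}
So $P$ is non-increasing and $P(1)\le0$ by~\eqref{eq:total}, and $P$ is convex by H\"older's inequality. The system is called \emph{parabolic} if $P\ge0$ on $\bR$. This holds when $\cL(0)\neq\varnothing$, because a point of $\cL(0)$ alone gives $Z_n(d)\ge e^{o(n)}$.

\begin{lemma}\label{lem:F}
The limit $F(0)$ exists. In the parabolic case $F$ is non-increasing and $F(0)=d_0$. Otherwise $F(0)=-\infty$. In both cases $F$ is upper semicontinuous on $[0,\infty)$.
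\end{lemma}

\begin{proof}
For $q>0$ we have $F(q)=\inf_d(d+P(d)/q)$. This is upper semicontinuous in $q$, and it tends to $-\infty$ as $q\to0+$ if $P$ takes a negative value.

If $P\ge0$, the same formula shows that $F$ is non-increasing and that $F\le d_0\le1$. Let $s<d_0$, so that $P(s)>0=P(1)$, and let $0<q\le P(s)/(1-s)$. For $d<s$, convexity gives $P(d)\ge P(s)\frac{1-d}{1-s}\ge q(1-d)$, and so $d+P(d)/q\ge1>s$. For $d\ge s$ we trivially have $d+P(d)/q\ge s$. Thus $F(q)\ge s$, which proves that $F(q)\to d_0$ as $q\to0+$.
\end{proof}

\section{Families of words}\label{sec:words}

Fix a positive integer $M\ge\max|\varphi|$. For an integer $a$ let
\[
W_k(a)=\{w\in\Sigma_k\colon |S_k\varphi(\omega)-a|\le1\text{ for some }\omega\in[w]\}.
\]
In the next lemma it is essential that the error term does not depend on $d$.

\begin{lemma}\label{lem:pigeon}
For all $k\ge1$ and $d\in\bR$ there is an integer $a$ with $|a|\le Mk$ such that $W_k(a)\ne\varnothing$ and
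\[
\log\#W_k(a)\ge kP(d)+da-\log(2Mk+1).
\]
\end{lemma}

\begin{proof}
For $w\in\Sigma_k$ take $\omega\in[w]$ maximizing $-dS_k\varphi$. Round $S_k\varphi(\omega)$ to an integer $a(w)$, downwards if $d\ge0$ and upwards if $d<0$. By~\eqref{eq:fekete},
\[
e^{kP(d)}\le\sum_{w\in\Sigma_k}e^{-da(w)}\le\sum_{|a|\le Mk}\#W_k(a)\,e^{-da}.
\]
Take the largest term of the last sum.
\end{proof}

\begin{proposition}\label{prop:steer}
For each $s\in\bR$ there is a constant $C=C(s,M,p)$ with the following property. Let $q_1,q_2,\ldots\in(0,M]$ satisfy $F(q_k)\ge s$ for all $k$, and put $Q_n=\sum_{k\le n}kq_k$. Then there are integers $a_k$ such that the sets $W_k=W_k(a_k)$ are nonempty and, for all $n$,
\begin{equation}\label{eq:steer}
\sum_{k\le n}\log\#W_k\ge sQ_n-Cn^{5/3},
\qquad
\Big|\sum_{k\le n}a_k-Q_n\Big|\le Cn^{5/3}.
\end{equation}
\end{proposition}

\begin{proof}
We choose the $a_k$ in turn, keeping track of the error $E_n=\sum_{k\le n}a_k-Q_n$, with $E_0=0$. Given $E_{k-1}$, let $a_k$ be provided by Lemma~\ref{lem:pigeon} for the parameter
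\[
d_k=2k^{-4/3}E_{k-1}.
\]
Put $\xi_k=a_k-kq_k=E_k-E_{k-1}$, so that $|\xi_k|\le2Mk$. The hypothesis $F(q_k)\ge s$ says that $P(d)+dq_k\ge sq_k$ for \emph{every} $d$. Therefore
\[
\log\#W_k\ge skq_k+d_k\xi_k-\log(2Mk+1).
\]
Moreover,
\[
d_k\xi_k=\frac{E_k^2-E_{k-1}^2-\xi_k^2}{k^{4/3}}
\ge\frac{E_k^2}{(k+1)^{4/3}}-\frac{E_{k-1}^2}{k^{4/3}}-4M^2k^{2/3}.
\]
Summing over $k\le n$ we obtain, with $C_1$ depending only on $M$,
\begin{equation}\label{eq:key}
\sum_{k\le n}\log\#W_k\ \ge\ sQ_n+\frac{E_n^2}{(n+1)^{4/3}}-C_1n^{5/3}.
\end{equation}
Dropping the term with $E_n^2$ gives the first estimate in~\eqref{eq:steer}. On the other hand, the left side of~\eqref{eq:key} is at most $n^2\log p$, and $0<Q_n\le Mn^2$. Hence
\[
E_n^2\le(\log p+|s|M+C_1)\,n^2(n+1)^{4/3},
\]
which gives the second estimate.
\end{proof}

\section{Upper bound for the dimension}\label{sec:upp}

Here a standard covering argument suffices. For $J\subset(0,\infty)$ let
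\[
\cA(J)=\{x\in\Lambda\colon[\underline\chi(x),\overline\chi(x)]\cap J\ne\varnothing\}.
\]

\begin{proposition}\label{prop:upp}
We have $\dimH\cA(J)\le\sup_{q\in J}F(q)$.
\end{proposition}

\begin{proof}
Fix a real $s>\sup_JF$ and let $q\in J$. By~\eqref{eq:F} there is $d$ with $P(d)<(s-d)q$. Choose $\varepsilon>0$ and an open interval $U\subset(0,\infty)$ around $q$ such that $P(d)+\varepsilon<(s-d)u$ for all $u\in U$. Countably many such intervals cover $J$, so it is enough to prove that $\dimH\cA(U)\le s$.

Let $G_n=\{w\in\Sigma_n\colon-\frac1n\log|\Delta_w|\in U\}$. For $w\in G_n$ we have $|\Delta_w|^{s-d}\le e^{-n(P(d)+\varepsilon)}$, so by~\eqref{eq:P}
\[
\sum_{n}\sum_{w\in G_n}|\Delta_w|^s\le\sum_ne^{-n(P(d)+\varepsilon)}\sum_{w\in\Sigma_n}|\Delta_w|^d<\infty .
\]
Let $x=\pi\omega\in\cA(U)$. Consecutive terms of the sequence $\frac1nS_n\varphi(\omega)$ differ by $O(1/n)$, so it accumulates at every point of $[\underline\chi(x),\overline\chi(x)]$. By~\eqref{eq:length}, $\omega$ begins with a word of $G_n$ for infinitely many $n$. The intervals in any tail of the series thus cover $\cA(U)$. If $s>0$, it follows that $\cA(U)$ has zero $s$-dimensional Hausdorff measure. If $s\le0$, each term $|\Delta_w|^s$ is at least $1$, so there are only finitely many terms and $\cA(U)$ is empty.
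\end{proof}

\section{Lower bound for the dimension}\label{sec:low}

\subsection{Construction of a Cantor set}

The mass distribution principle \cite[Section~4.1]{Fal} states that $\dimH K\ge t$ if the compact set $K\subset\bR$ carries a Borel probability measure $\mu$ with $\mu(U)\le\mathrm{const}\cdot|U|^t$ for all sufficiently short intervals $U$. We apply it to a Moran set of the usual kind (compare \cite{FLW,JJOP,MSY}). As in \cite{GR,JJOP}, the exponent zero is approached so slowly that the distortion remains negligible.

\begin{proposition}\label{prop:low}
For all $0\le\alpha\le\beta$, including $\alpha=\beta=0$, we have
\[
\dimH\cL(\alpha,\beta)\ge\min\{F(\alpha),F(\beta)\}.
\]
\end{proposition}

\begin{proof}
We may assume that the minimum is finite. Fix a real $s$ smaller than it and a positive integer $M\ge\max\{\beta,\max|\varphi|\}$, and let $C$ be given by Proposition~\ref{prop:steer}. By mixing there is $r$ such that for all symbols $i,j$ we can fix a word $u(i,j)$ of length $r$ with $i\,u(i,j)\,j$ admissible. Put
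\[
t_n=\frac{n(n+1)}2+r(n-1),\qquad
R_n=Cn^{5/3}+Mrn+\sum_{k\le n}(1+2\gamma_k)+\gamma_{t_n}.
\]
The number $R_n$ will bound all errors at stage $n$. Note that $n\le R_n=o(n^2)$.

\smallskip
\emph{The targets.} For $j!\le k<(j+1)!$ let $b_k=\alpha$ if $j$ is odd and $b_k=\beta$ if $j$ is even. Put
\[
q_k=\max\{b_k,\delta_k\},\qquad\text{where}\quad\delta_k=c\,\sup_{m\ge k}\frac{\sqrt{R_m}}{m}.
\]
The sequence $\delta_k$ is positive, non-increasing, and tends to $0$. We take $c>0$ so small that $q_k\le M$ and $F(q_k)>s$ for all $k$. This is possible because, for small $c$, we have $q_k=b_k$ whenever $b_k>0$, while for $b_k=0$ we can use the definition of $F(0)$ as a limit.

Let $Q_n$, $a_k$, $W_k$ be as in Proposition~\ref{prop:steer}. We have $Q_n\ge\delta_nn^2/2$, whereas $R_n\le\delta_n^2n^2/c^2$ and $Q_{n+1}-Q_n\le2Mn\le2MR_n$. Hence
\begin{equation}\label{eq:slow}
R_n=o(Q_n),\qquad Q_n\to\infty,\qquad Q_{n+1}/Q_n\to1 .
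\end{equation}

\smallskip
\emph{The set.} Let $\Omega\subset\Sigma$ be the compact set of all sequences
\[
\omega=w_1u_1w_2u_2w_3\ldots,\qquad w_k\in W_k,
\]
where $u_k$ is the fixed word joining the last symbol of $w_k$ to the first symbol of $w_{k+1}$. The prefixes $v=w_1u_1\ldots u_{n-1}w_n$ have length $t_n$, and there are $N_n=\prod_{k\le n}\#W_k$ of them. In the sum $S_{t_n}\varphi(\omega)$, the block $w_k$ contributes $a_k$ up to an error $1+2\gamma_k$, and each $u_k$ contributes at most $Mr$ in absolute value. So \eqref{eq:steer} and~\eqref{eq:length} give, for every $\omega\in\Omega$ and every such prefix $v$,
\begin{equation}\label{eq:moran}
|S_{t_n}\varphi(\omega)-Q_n|\le R_n,\qquad
|\Delta_v|\ge\ell_n:=e^{-Q_n-R_n},\qquad
N_n\ge e^{sQ_n-R_n}.
\end{equation}

\smallskip
\emph{Its exponents.} Let $\omega\in\Omega$ and $t_n\le t<t_{n+1}$. Since $t-t_n=O(n)$ and $q_k-b_k\to0$, the first estimate in~\eqref{eq:moran} yields
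\[
\frac{S_t\varphi(\omega)}t=\frac{\sum_{k\le n}kb_k}{\sum_{k\le n}k}+o(1).
\]
The weighted average on the right lies in $[\alpha,\beta]$. For $n=(j+1)!-1$ the indices $k<j!$ carry a fraction $O(j^{-2})$ of the weight, so the average tends to $\alpha$ along odd $j$ and to $\beta$ along even $j$. Thus $\varnothing\ne\pi\Omega\subset\cL(\alpha,\beta)$. If $s\le0$, this already shows that $\dimH\cL(\alpha,\beta)\ge s$.

\smallskip
\emph{Its dimension.} Suppose that $0<s'<s$. By \eqref{eq:slow} and~\eqref{eq:moran} we have $\ell_n\to0$, and there is $n_0$ such that $1/N_n\le\ell_{n+1}^{s'}$ for $n\ge n_0$. Let $\mu$ be the distribution of $\pi\omega$ when the $w_k\in W_k$ are chosen independently and uniformly. Given an interval $U$ with $0<|U|<\ell_{n_0}$, take $n\ge n_0$ with $\ell_{n+1}\le|U|<\ell_n$. The $N_n$ intervals $\Delta_v$ of stage $n$ have disjoint interiors and are longer than $U$, so at most two of them meet $U$. Each prefix $v$ has probability $1/N_n$, and therefore
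\[
\mu(U)\le2/N_n\le2\ell_{n+1}^{s'}\le2|U|^{s'}.
\]
The mass distribution principle gives $\dimH\cL(\alpha,\beta)\ge s'$. It remains to let $s'$ increase to $s$, and $s$ to $\min\{F(\alpha),F(\beta)\}$.
\end{proof}

\subsection{Regular and irregular points}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $J=[\alpha,\beta]\setminus\{0\}$. For $q\in J$ we have $\cL(\alpha,\beta)\subset\cA(\{q\})$, so Propositions~\ref{prop:upp} and~\ref{prop:low} give
\[
\min\{F(\alpha),F(\beta)\}\le\dimH\cL(\alpha,\beta)\le F(q).
\]
If $\alpha=0$, this extends to $q=0$ by passing to the limit, since $\beta>0$. Hence $F$ attains its minimum over $[\alpha,\beta]$ at an endpoint, and this minimum equals $\dimH\cL(\alpha,\beta)$.

Next, for every $q\in J$ we have
\[
\cL(q)\subset\ccL(\alpha,\beta)\subset\cA(J).
\]
For the second inclusion note that, if $x\in\ccL(\alpha,\beta)$, then $\max\{\alpha,\underline\chi(x)\}$ lies both in $J$ and in $[\underline\chi(x),\overline\chi(x)]$. The same two propositions now give $\dimH\ccL(\alpha,\beta)=\sup_JF$. By the definition of $F(0)$ this is the supremum over $[\alpha,\beta]$, which is attained by upper semicontinuity.
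\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We deduce this from the two bounds as in~\cite{GR}. The system is parabolic, so $\sup_{q>0}F(q)=F(0)$ by Lemma~\ref{lem:F}. Since $\underline\chi\ge0$, we have $\Lambda\setminus\cL(0)\subset\cA((0,\infty))$. Propositions~\ref{prop:upp} and~\ref{prop:low} give
\[
\dimH(\Lambda\setminus\cL(0))\le F(0)\le\dimH\cL(0),
\]
and so $\dimH\Lambda=\dimH\cL(0)\ge F(0)$. The entropy statement is Proposition~\ref{prop:ent} below.
\end{proof}

\section{Topological entropy}\label{sec:ent}

For a nonempty subset $Y$ of a subshift, Bowen's entropy~\cite{Bow} is the infimum of those $h>0$ for which $Y$ has countable covers by cylinders $[w]$ with $\sum e^{-h|w|}$ arbitrarily small, where $|w|$ is the length of $w$. It is invariant under conjugacy, so we may compute it in $\Sigma$. The count below is the one used in \cite[Section~6]{GR}.

\begin{proposition}\label{prop:ent}
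If $\cL(0)\neq\varnothing$, then $h_{\rm top}(f|\cL(0))=0$.
\end{proposition}

\begin{proof}
Given $\varepsilon>0$, let $B_n=\{w\in\Sigma_n\colon|\Delta_w|\ge e^{-\varepsilon n}\}$. By~\eqref{eq:total} we have $\#B_n\le e^{\varepsilon n}$. By~\eqref{eq:length}, a sequence with exponent zero begins with a word of $B_n$ for all large $n$. So for every $N$ the cylinders of the words in $\bigcup_{n\ge N}B_n$ cover the set of these sequences, and
\[
\sum_{n\ge N}\#B_n\,e^{-2\varepsilon n}\le\sum_{n\ge N}e^{-\varepsilon n}\longrightarrow0\qquad(N\to\infty).
\]
The entropy is therefore at most $2\varepsilon$, for every $\varepsilon>0$.
\end{proof}

\end{document}
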